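\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cp}{\smile}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\PD}{PD}
\renewcommand{\setminus}{-}

\begin{document}

\title{On splittings of groups along coarse hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Stallings and Papasoglu produce a splitting of a group from a bounded set or a line that separates its Cayley graph. We prove a splitting theorem of this kind in every dimension. Let $G$ be a group of type $F_\infty$ that is $(n-1)$--acyclic at infinity. If a coarse Poincar\'e duality space of dimension $n$ coarsely separates $G$, then $G$ splits, unless $G$ has the cohomology at infinity of $\mathbb{R}^{n+1}$. Margolis proved this when there are at least three deep complementary components; we remove that hypothesis.

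We also show that all such separating spaces are enclosed by finitely many conjugacy classes of subgroups. These subgroups are vertex groups of a single splitting, and every quasi-isometry preserves their cosets.
\end{abstract}

\maketitle

\section{Introduction}

The splittings of a finitely generated group $G$ can often be seen in its large scale geometry. By Stallings' theorem, $G$ splits over a finite subgroup exactly when some bounded set separates its Cayley graph into several unbounded parts \cite{Sta71}. Splittings over $2$--ended subgroups are visible as well. Bowditch recovers them from cut pairs in the boundary of a hyperbolic group \cite{Bow98}, and Haulmark--Hruska recover the canonical JSJ tree of a relatively hyperbolic group from cut points and exact cut pairs \cite{HH23}. Without any curvature hypothesis, Papasoglu shows that a one-ended finitely presented group separated by a quasi-line either splits over a $2$--ended subgroup or is commensurable to a surface group \cite{Pap05}. Each of these results yields a quasi-isometry invariance theorem.

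The next edge groups to consider are $\Z^n$, surface groups, and other Poincar\'e duality groups. JSJ theory covers $\Z^n$ on the algebraic side \cite{DS99}, but the geometric theory is much less complete. Quasi-isometry invariance is known for various graphs of groups with manifold-like vertex groups \cite{KL97,MSW11,Pap07}. General cut sets lead to cube complexes rather than trees (see \cite{HM26}).

The closest earlier result is due to Margolis \cite{Mar18}, and assumes nothing about vertex groups. Suppose a coarse Poincar\'e duality space $W$ separates $G$ into at least \emph{three} essential components. Under a finiteness hypothesis on $G$, Margolis shows that $W$ lies at finite Hausdorff distance from a subgroup and that $G$ splits. With only two components the situation is different. As for planes in $\mathbb{H}^3$, the separating spaces may cross one another and move in continuous families, and they need not be close to any subgroup. In dimension one this is the source of quadratically hanging vertex groups. In this article we treat the case of two components in all dimensions.

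Throughout, $n\ge 1$ and $\F=\Z/2\Z$. A group $G$ is \emph{$(n-1)$--acyclic at infinity} if $H^i(G;\F G)=0$ for all $i\le n$. For $n=1$ this says that $G$ is one ended. For $n=2$ it holds if $G$ is one ended and simply connected at infinity. In general it holds for every duality group of dimension greater than $n$. Coarse $\PD_n$ spaces, introduced by Kapovich--Kleiner \cite{KK05}, are reviewed in Section~\ref{sec:Prelim}; the main examples are universal covers of closed aspherical $n$--manifolds. A \emph{coarse $\PD_n$ group} is a finitely generated group quasi-isometric to such a space. A group \emph{splits} if it is a nontrivial amalgam or an HNN extension.

\begin{theorem}
\label{thm:Main}
Let $G$ be a group of type $F_\infty$ that is $(n-1)$--acyclic at infinity. Suppose $G$ is coarsely separated by a coarsely embedded coarse $\PD_n$ space. Then at least one of the following holds.
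\begin{enumerate}
\item $G$ splits.
\item \label{item:PD} $H^{n+1}(G;\F G)\cong\F$, and $H^i(G;\F G)=0$ for all $i\ne n+1$.
\end{enumerate}
\end{theorem}

For a group with a finite classifying space, (\ref{item:PD}) says that $G$ is a Poincar\'e duality group of dimension $n+1$ over $\F$. This alternative plays the role of the surface groups in Papasoglu's theorem and cannot be omitted. For instance the fundamental group of a closed non-Haken hyperbolic $3$--manifold is separated by planes but does not split.

\begin{corollary}
\label{cor:QI}
Let $G$ be a group of type $F_\infty$ that is $(n-1)$--acyclic at infinity and does not satisfy \textup{(\ref{item:PD})}. If $G$ splits over a coarse $\PD_n$ group, then every finitely generated group quasi-isometric to $G$ splits.
\end{corollary}

For hyperbolic groups we obtain a higher dimensional counterpart of the splitting theorem for cut pairs.

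\begin{corollary}
\label{cor:Hyperbolic}
Let $G$ be a nonelementary hyperbolic group, let $n \ge 2$, and suppose the reduced \v{C}ech cohomology of $\partial G$ over $\F$ vanishes in degrees less than $n$. If a quasisymmetrically embedded $(n-1)$--sphere separates $\partial G$, then either $G$ splits or $\partial G$ has the \v{C}ech cohomology of $S^n$ over $\F$.
\end{corollary}

The proof of Theorem~\ref{thm:Main} sorts the separating spaces into families that we call chambers. The stabilizers of chambers are canonical, and they take the place of the $2$--ended and quadratically hanging vertex groups of the classical theory. Following \cite{HH23}, a \emph{quasi-isometry of pairs} $(G,\bbs)\to(G',\bbs')$ is a quasi-isometry that carries each coset $gS$ with $S\in\bbs$ into a uniformly bounded neighborhood of a coset of a member of $\bbs'$, and has a quasi-inverse with the same property.

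\begin{theorem}
\label{thm:Canonical}
Each group $G$ of type $F_\infty$ that is $(n-1)$--acyclic at infinity has a finite family of subgroups $\bbs(G)$, well defined up to conjugacy, with the following properties.
\begin{enumerate}
\item \label{item:Enclose} Each coarse $\PD_n$ space that coarsely separates $G$ lies in a finite neighborhood of a coset of a member of $\bbs(G)$. Each coarse $\PD_n$ subgroup over which $G$ splits is conjugate into a member of $\bbs(G)$.
\item \label{item:Tree} Unless $\bbs(G)$ is empty or equal to $\{G\}$, the group $G$ acts minimally on an unbounded bipartite tree, and the stabilizers of the vertices of one color are exactly the conjugates of members of $\bbs(G)$.
\item \label{item:Types} Each member of $\bbs(G)$ is the stabilizer of a nonzero element of $H^{n+1}(G;\F G)$ or the commensurator of a coarse $\PD_n$ subgroup.
\item \label{item:Pairs} Every quasi-isometry $G\to G'$ is a quasi-isometry of pairs $\bigl(G,\bbs(G)\bigr)\to\bigl(G',\bbs(G')\bigr)$.
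\end{enumerate}
\end{theorem}

In many cases the edge group can be located next to the separating space (see Section~\ref{sec:EdgeGroups}). The following consequence needs neither a third complementary component nor any manifold-like structure on the vertex groups.

\begin{corollary}
\label{cor:Amalgam}
Let $G=G_1*_C G_2$ be a nontrivial amalgam, where $G_1$, $G_2$, and $C$ have type $F_\infty$ and $C$ is a coarse $\PD_n$ group. Suppose $G$ and $G_1$ are $(n-1)$--acyclic at infinity. Then every finitely generated group quasi-isometric to $G$ splits over a subgroup quasi-isometric to $C$.
\end{corollary}

By the Mayer--Vietoris sequence, the hypothesis on $G$ is automatic when both $G_1$ and $G_2$ are $(n-1)$--acyclic at infinity. If $C=\Z^n$, then the resulting edge group is virtually $\Z^n$.

Two limitations should be noted. When the separating space runs through the interior of its chamber, the edge groups we obtain are subgroups of the chamber stabilizer, and we do not prove that they are coarse $\PD_n$ groups. (For $n=1$, a splitting over a $2$--ended group is provided by \cite{Pap05}.) Also, the tree in Theorem~\ref{thm:Canonical}(\ref{item:Tree}) depends on a finite choice; it is the vertex groups in $\bbs(G)$ that we prove to be canonical.

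\subsection{Overview}
Section~\ref{sec:Prelim} collects background on cochains and coarse $\PD_n$ spaces. In Section~\ref{sec:Classes} we attach a nonzero class in $H^{n+1}(G;\F G)$ to each side of a separating space. The use of such classes, and of the sets of points near which they can be represented, comes from Margolis \cite{Mar18}, who builds on ideas of Kleiner; it has roots in \cite{Far75,Bow04}. Our main observation is Proposition~\ref{prop:Crossing}, which implies that separating spaces that cross have the same class. Since only finitely many classes can be represented in a given ball, the crossing families are then locally finite, even though the separating spaces themselves need not be.

Section~\ref{sec:Chambers} defines chambers and shows that they are nested. In Section~\ref{sec:Tree} we build a tree from them, in the manner of the regular neighborhoods of Scott--Swarup \cite{SS03}. In Section~\ref{sec:Accessibility} we use Dunwoody's tracks to bound the number of orbits of chambers. Section~\ref{sec:EdgeGroups} studies edge groups, and Section~\ref{sec:Proofs} proves the results stated above.

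\section{Preliminaries}
\label{sec:Prelim}

\subsection{Cochains and cuts}
Let $G$ be an infinite group of type $F_\infty$. Fix $N\ge n+2$ and a finite simplicial complex with fundamental group $G$ whose universal cover $X$ is $N$--connected. We give the vertex set $V$ of $X$ the edge path metric and fix a base vertex $x_0$. The orbit map $g\mapsto gx_0$ is a quasi-isometry $G\to V$. We write $B(x,s)$ for closed balls and $N_r(Y)$ for closed neighborhoods in $V$.

All chains and cochains have coefficients in $\F$, and cup products are formed using a total order on $V$. A chain or cochain is \emph{supported in} $Y\subseteq V$ if every simplex on which it is nonzero has all of its vertices in $Y$. The finite cochains $C^*_c(X)$ compute $H^k_c(X)\cong H^k(G;\F G)$ for $k\le N$. A class in $H^*_c(X)$ is \emph{$s$--based at $x$} if it has a representative supported in $B(x,s)$. Since $\F$ is finite, only finitely many classes are $s$--based at a given point.

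Up to translation there are only finitely many chains and cochains supported in balls of a given radius. This proves the next lemma.

\begin{lemma}[Uniform filling]
\label{lem:Filling}
For each $s$ there is an $s'$ with the following properties. Each reduced cycle of degree at most $N$ supported in $B(x,s)$ bounds a chain supported in $B(x,s')$. Each cocycle supported in $B(x,s)$ that is trivial in $H^*_c(X)$ is the coboundary of a cochain supported in $B(x,s')$. \qed
\end{lemma}

A linear map between groups of chains or cochains has \emph{bounded displacement} if the image of each simplex is supported within a uniform distance of that simplex, or of its image under a given map of vertex sets. Such a map extends to infinite chains and cochains, and its transpose preserves finite support.

Suppose $f\colon V\to V'$ is a quasi-isometry, where $X'$ is a complex as above for a group $G'$. (Type $F_\infty$ is a quasi-isometry invariant \cite{Alo94}.) By Lemma~\ref{lem:Filling}, the map $f$ and a quasi-inverse extend to chain maps in degrees at most $N+1$ that are homotopy inverse in degrees at most $N$, all maps and homotopies having bounded displacement. Transposing gives isomorphisms
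\begin{equation}
\label{eq:QI}
f_*\colon H^k_c(X)\to H^k_c(X') \qquad (k\le N).
\end{equation}
If a class $\zeta$ has a representative supported in $Y$, then $f_*\zeta$ has one supported in a uniform neighborhood of $f(Y)$.

For $A\subseteq V$, let $A^*$ be the complement and let $\one_A$ be the indicator function. The \emph{frontier} $\Fr(A)$ is the set of endpoints of edges joining $A$ to $A^*$. We say $A$ is \emph{thick} if both $A$ and $A^*$ contain arbitrarily large balls.

\begin{lemma}[Cuts dual to edges]
\label{lem:Dual}
Suppose $G$ acts cocompactly and without inversions on an unbounded tree $T$ with no leaves. Let $p$ be an equivariant map from $V$ to the vertices of $T$. For each edge $e$ of $T$, let $E_e$ be the set of edges $xy$ of $X$ with $e\subseteq[p(x),p(y)]$.

The pairs $(\epsilon,e)$ with $\epsilon\in E_e$ lie in finitely many $G$--orbits, so $\Stab(e)$ has finitely many orbits in $E_e$. The preimages of the two halftrees bounded by $e$ are thick, and $E_e$ is the set of edges joining them.
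\end{lemma}

\begin{proof}
There are finitely many orbits of edges $xy$, and each segment $[p(x),p(y)]$ is finite. Thickness holds because $p$ is Lipschitz with coarsely dense image and both halftrees are unbounded.
\end{proof}

\subsection{Coarse hypersurfaces}
A connected, uniformly locally finite simplicial complex $M$ is \emph{uniformly acyclic} if each reduced cycle supported in a ball of radius $s$ bounds a chain in a concentric ball whose radius depends only on $s$.

\begin{defn}[\cite{KK05}]
A \emph{coarse $\PD_n$ space} is a uniformly acyclic complex $M$ with chain maps
\[
P\colon C_j(M)\to C_c^{n-j}(M) \qquad\text{and}\qquad Q\colon C^{n-j}_c(M)\to C_j(M)
\]
that are homotopy inverse, where the maps and the homotopies have bounded displacement.
\end{defn}

For each vertex $m$ of $M$, the cocycle $P(m)$ represents the nonzero element of $H^n_c(M)\cong\F$. The locally finite $n$--cycle $[M]=Q(\one)$ satisfies $P[M]=\one$, since $\one$ is a cocycle and there are no cochains of degree $-1$.

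A \emph{coarse embedding} $\phi\colon M\to V$ is a Lipschitz map on vertices such that $d\bigl(\phi(m),\phi(m')\bigr)\to\infty$ uniformly as $d(m,m')\to\infty$. When $M$ is a coarse $\PD_n$ space, we call the image $W$ a \emph{coarse hypersurface}.

Send each $x\in V$ to a vertex of $M$ whose image is a closest point of $W$. Filling simplices one dimension at a time, we extend this map to a chain map $\psi\colon C_*(X)\to C_*(M)$ in degrees at most $n+1$. Its displacement on the simplices of $N_r(W)$ is bounded in terms of $r$. Thus if $\omega$ is a finite cochain on $M$, then $\psi^*\omega$ is nonzero on only finitely many simplices of each $N_r(W)$.

\begin{lemma}
\label{lem:Retraction}
For each $r$ there is an $r'\ge r$ with the following property. Let $c\in C^n_c(X)$, and suppose $\delta c$ vanishes on the simplices of $N_{r'}(W)$. Then there are a finite $n$--cocycle $\omega$ on $M$ and a finite cochain $a$ on $X$ such that $c=\psi^*\omega+\delta a$ on the simplices of $N_r(W)$.

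The same holds for the image of any coarse embedding of a connected, uniformly locally finite complex that is uniformly acyclic in degrees at most $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Filling}, the map $\phi$ extends to a chain map $\phi_\#$ of bounded displacement. Moreover $\sigma=\phi_\#\psi\sigma+\partial h\sigma+h\partial\sigma$ in degrees at most $n$, for a homotopy $h$ whose displacement on $N_r(W)$ is bounded in terms of $r$. Choose $r'$ so that $N_{r'}(W)$ supports the image of $\phi_\#$ and the image under $h$ of each simplex of $N_r(W)$. Take $\omega=\phi^*c$, and let $a$ be the restriction of $h^*c$ to $N_r(W)$.
\end{proof}

\begin{defn}[Sides and walls]
Let $W$ be a coarse hypersurface. A set $A\subseteq V$ is a \emph{cut along $W$} if $\Fr(A)\subseteq N_r(W)$ for some $r$. It is \emph{shallow} if it lies in some $N_r(W)$, and \emph{deep} otherwise. A \emph{side} of $W$ is a cut $A$ along $W$ such that $A$ and $A^*$ are both deep. If $W$ has a side, then $W$ \emph{coarsely separates} $G$, and we call $W$ a \emph{wall}.

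A \emph{tripod} of $W$ is a partition of $V$ into three sides of $W$. A wall is \emph{branched} if it has a tripod, and \emph{two-sided} otherwise. Two walls are \emph{parallel} if they are at finite Hausdorff distance.
\end{defn}

Every side is thick, and parallel walls have the same sides. If $A$ is a side of a two-sided wall, then every other side differs from $A$ or from $A^*$ by a shallow set. If $A$ is a side of a branched wall, then intersecting with a tripod shows that $A$ or $A^*$ is a disjoint union of two sides.

\section{The cohomology class of a side}
\label{sec:Classes}

From now on $G$ is assumed to be $(n-1)$--acyclic at infinity. In this section we define the class of a side and show that it is nonzero. We then prove the main tool of the paper, Proposition~\ref{prop:Crossing}, which identifies any class that can be represented on both sides of a wall.

Let $A$ be a cut along a coarse hypersurface $W$, and let $\omega$ represent the nonzero element of $H^n_c(M)$. The cocycle $\delta\one_A\cp\psi^*\omega$ is finite, and we set
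\[
\eta_A=[\,\delta\one_A\cp\psi^*\omega\,]\in H^{n+1}_c(X).
\]
This class does not depend on $\omega$, because $\delta\one_A\cp\psi^*\delta a=\delta(\delta\one_A\cp\psi^*a)$. It is additive with respect to symmetric difference of cuts, and $\eta_{A^*}=\eta_A$. If $A$ is shallow then $\one_A\cp\psi^*\omega$ is finite, so $\eta_A=0$. Taking $\omega=P(m)$ shows that for some $s$ the class $\eta_A$ is $s$--based at every point of $W$.

The following converse is a form of a result of Margolis \cite{Mar18}, for which we give a direct proof.

\begin{proposition}[Deep $\Longrightarrow$ essential]
\label{prop:Essential}
If $A$ is a side of $W$, then $\eta_A\ne0$.
\end{proposition}

\begin{proof}
For each $j$--simplex $\sigma$ of $M$, put $\Theta(\sigma)=\delta\one_A\cp\psi^*P(\sigma)$. This defines a map $C_j(M)\to C_c^{n+1-j}(X)$ of bounded displacement with $\delta\Theta=\Theta\partial$.

Suppose $\eta_A=0$. We construct maps $K\colon C_j(M)\to C_c^{n-j}(X)$ of bounded displacement, for $0\le j\le n$, such that
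\[
\delta K(\sigma)=\Theta(\sigma)+K(\partial\sigma).
\]
For $j=0$ the right side represents $\eta_A=0$. For $1\le j\le n$ it is, by induction, a cocycle of degree $n+1-j\le n$ with uniformly bounded support, and it is trivial because $G$ is $(n-1)$--acyclic at infinity. In each case Lemma~\ref{lem:Filling} provides $K(\sigma)$.

Evaluating on the locally finite cycle $[M]$ gives
\[
\delta K[M]=\delta\one_A\cp\psi^*P[M]=\delta\one_A.
\]
Hence the function $K[M]$ equals $\one_A$ or $\one_{A^*}$. As it is supported in a finite neighborhood of $W$, one of $A$ and $A^*$ is shallow, a contradiction.
\end{proof}

\begin{corollary}[Walls are minimal]
\label{cor:Minimal}
Let $W$ be a wall.
\begin{enumerate}
\item \label{item:Frontier} The frontier of each side of $W$ is at finite Hausdorff distance from $W$.
\item \label{item:Thick} Each thick cut along $W$ is a side of $W$.
\item \label{item:Packing} Each wall contained in a finite neighborhood of $W$ is parallel to $W$.
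\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be a side. For each vertex $m$ of $M$ the cochain $\delta\one_A\cp\psi^*P(m)$ is nonzero and is supported uniformly near $\phi(m)$. So $\Fr(A)$ comes uniformly near $\phi(m)$, which gives (\ref{item:Frontier}).

Applying (\ref{item:Frontier}) to the side $A\cup N_r(W)$, we see that each point of $W$ is within a bounded distance of the complement of $N_r(W)$. Thus a shallow set cannot contain arbitrarily large balls, and (\ref{item:Thick}) follows. If $W'$ is a wall in a finite neighborhood of $W$, then a side of $W'$ is also a side of $W$ by (\ref{item:Thick}). Both walls are at finite Hausdorff distance from its frontier, proving (\ref{item:Packing}).
\end{proof}

\begin{lemma}[Mayer--Vietoris]
\label{lem:MV}
Let $A$ be a side of $W$.
\begin{enumerate}
\item \label{item:Push} For every $R$, the class $\eta_A$ has a representative supported in $A\setminus N_R(W)$ and a representative supported in $A^*\setminus N_R(W)$.
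\item \label{item:Unique} If $R$ is sufficiently large, then no other nonzero class has two such representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{item:Push}) we may assume $R$ is large. The cut $A'=A\setminus N_{R+1}(W)$ has the same class as $A$, and $\delta\one_{A'}\cp\psi^*\omega$ is supported in $A\setminus N_R(W)$. The same argument applies to $A^*$.

For (\ref{item:Unique}), choose $r$ with $\Fr(A)\subseteq N_{r-1}(W)$, and let $R$ be at least the constant $r'$ of Lemma~\ref{lem:Retraction}. Suppose $\zeta$ has representatives $\alpha$ and $\alpha'$ supported in $A\setminus N_R(W)$ and $A^*\setminus N_R(W)$. Write $\alpha+\alpha'=\delta c$ with $c$ finite. Then $\one_A\cp\delta c=\alpha$, so the identity $\delta(\one_A\cp c)=\delta\one_A\cp c+\alpha$ shows that
\begin{equation}
\label{eq:MV}
\zeta=[\,\delta\one_A\cp c\,].
\end{equation}
The right side depends only on the values of $c$ on $N_r(W)$. Since $\delta c$ vanishes on $N_R(W)$, Lemma~\ref{lem:Retraction} allows us to replace $c$ with $\psi^*\omega+\delta a$ for some finite cocycle $\omega$ on $M$. Therefore $\zeta$ is $\eta_A$ or $0$.
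\end{proof}

Lemma~\ref{lem:MV} characterizes $\eta_A$ in terms of the set $A$ alone. In particular $\eta_A$ does not depend on the parametrization of $W$, is unchanged when $W$ is replaced by a parallel wall, and satisfies $\eta_{gA}=g\eta_A$. All sides of a two-sided wall have the same class, which we call the \emph{class of the wall}. The three classes of a tripod are nonzero and have sum zero, so they are distinct.

\begin{proposition}[Crossing]
\label{prop:Crossing}
For each side $A$ of a wall $W$ there is a constant $R$ with the following property. Suppose a nonzero class $\zeta\in H^{n+1}_c(X)$ has a representative supported in a ball inside $A\setminus N_R(W)$ and a representative supported in a ball inside $A^*\setminus N_R(W)$. Then $W$ is two-sided and $\zeta=\eta_A$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:MV} gives $\zeta=\eta_A$. Suppose $W$ is branched. By symmetry we may assume there is a tripod of the form $A,A_2,A_3$. If $R$ is large, then the second ball misses $\Fr(A_2)$, so it lies in $A_2$ or in $A_3$, say in $A_2$. The first ball lies in $A_2^*$. For large $R$, Lemma~\ref{lem:MV} now gives $\zeta=\eta_{A_2}$. This is impossible, since the classes of a tripod are distinct.
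\end{proof}

\begin{lemma}
\label{lem:Tripod}
Let $A_1,A_2,A_3$ be a tripod of $W$. For each $s$, the points at which both $\eta_{A_1}$ and $\eta_{A_2}$ are $s$--based lie in a finite neighborhood of $W$.
\end{lemma}

\begin{proof}
Let $y$ be such a point. If $y$ is far from $W$, then $B(y,s)$ lies in some $A_i$, far from $W$. Choose $j\in\{1,2\}$ with $j\ne i$. By Lemma~\ref{lem:MV}(\ref{item:Push}), the class $\eta_{A_j}$ also has a representative far from $W$ in $A_j\subseteq A_i^*$. Then $\eta_{A_j}=\eta_{A_i}$ by Lemma~\ref{lem:MV}(\ref{item:Unique}), a contradiction.
\end{proof}

\section{Chambers}
\label{sec:Chambers}

In this section we group the walls into chambers. We show that the chambers form a locally finite family and that distinct chambers are nested.

\begin{defn}[Chambers]
Two walls are \emph{related} if they are parallel, or if they are both two-sided and have the same class. This is a $G$--invariant equivalence relation, and its equivalence classes are the \emph{chambers}. A chamber is two-sided or branched according to the type of its walls.

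A two-sided chamber is \emph{$s$--present at $x$} if the class of its walls is $s$--based at $x$. A branched chamber is \emph{$s$--present at $x$} if, for some tripod of one of its walls, all three classes are $s$--based at $x$. The \emph{core} $Y_s(v)$ of a chamber $v$ is the set of points at which $v$ is $s$--present.
\end{defn}

Each wall of $v$ is contained in $Y_s(v)$ for some $s$. Note that the stabilizer of a two-sided chamber is the stabilizer of its class.

\begin{lemma}[Local finiteness]
\label{lem:LocalFiniteness}
Only finitely many chambers are $s$--present at a given point. The stabilizer of a chamber $v$ has finitely many orbits in $Y_s(v)$. In particular, each nonempty core of $v$ is at finite Hausdorff distance from $\Stab(v)x_0$.
\end{lemma}

\begin{proof}
Only finitely many classes are $s$--based at a given point. A two-sided chamber is determined by its class. A branched chamber is determined by the classes of any one tripod, by Lemma~\ref{lem:Tripod} and Corollary~\ref{cor:Minimal}(\ref{item:Packing}). This proves the first claim.

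Fix $x\in V$. If $gx\in Y_s(v)$, then $g^{-1}v$ is one of the finitely many chambers that are $s$--present at $x$. So $g$ lies in one of finitely many cosets $\Stab(v)g_i$. Since $V/G$ is finite, the remaining claims follow.
\end{proof}

Let $A$ be a side of a wall $W\in v$. We say that a chamber $w\ne v$ \emph{lies in $A$} if some wall of $w$ has points in $A$ arbitrarily far from $W$.

\begin{proposition}[Chambers do not cross]
\label{prop:OneSide}
Let $A$ be a side of a wall $W\in v$. Each chamber $w\ne v$ lies in exactly one of $A$ and $A^*$. For each $s$ there is an $r$ such that every chamber $w$ lying in $A$ satisfies
\[
Y_s(w)\subseteq A\cup N_r(W).
\]
The same $r$ works for all translates of the pair $(W,A)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:Minimal}(\ref{item:Packing}), a wall of $w$ has points arbitrarily far from $W$. So $w$ lies in at least one of $A$ and $A^*$.

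Suppose $W'\in w$ has points in $A$ arbitrarily far from $W$. Let $R$ be as in Proposition~\ref{prop:Crossing}, enlarged so that $\Fr(A)\subseteq N_R(W)$, and put $r=R+s$. Suppose $w$ is $s$--present at a point $y\in A^*\setminus N_r(W)$. The classes that witness this are represented in the ball $B(y,s)\subseteq A^*\setminus N_R(W)$. They are also classes of sides of $W'$, so for some $s'$ they are $s'$--based at every point of $W'$. Hence they are represented in balls inside $A\setminus N_R(W)$ as well.

By Proposition~\ref{prop:Crossing}, the wall $W$ is two-sided and all of these classes equal $\eta_A$. If $w$ is branched this is absurd, and if $w$ is two-sided it implies $w=v$. This proves the inclusion. Since each wall of $w$ is contained in a core, $w$ cannot also lie in $A^*$. The last claim follows by translating.
\end{proof}

\begin{proposition}[Nesting]
\label{prop:Nesting}
Let $A$ and $B$ be sides of walls $W\in v$ and $W'\in w$, where $v\ne w$. Suppose $w$ lies in $A^*$ and $v$ lies in $B^*$. Then $A\cap B$ is contained in a finite neighborhood of $W$, and no chamber lies in both $A$ and $B$.
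\end{proposition}

\begin{proof}
By Proposition~\ref{prop:OneSide}, we have $W'\subseteq A^*\cup N_r(W)$ for some $r$. Consequently:
\begin{equation}
\label{eq:Near}
\text{for each $R$, the set $A\cap N_R(W')$ lies in a finite neighborhood of $W$.}
\end{equation}
Likewise $B\cap N_R(W)$ lies in a finite neighborhood of $W'$. A point of $A\cap B$ with a neighbor outside $A\cap B$ belongs to $\Fr(A)$ or to $\Fr(B)$. In either case it is uniformly close to both $W$ and $W'$. Thus $A\cap B$ is a cut along $W$ whose frontier lies in a finite neighborhood of $W'$. If it were deep, it would be a side of $W$, and Corollary~\ref{cor:Minimal} would make $W$ and $W'$ parallel. So $A\cap B$ is shallow.

Suppose a chamber $u$ lies in $A$; note that $u\ne w$. Some wall of $u$ has points in $A$ arbitrarily far from $W$. These points are eventually outside $B$, and by \eqref{eq:Near} they are arbitrarily far from $W'$. Hence $u$ lies in $B^*$.
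\end{proof}

\section{The tree dual to a family of chambers}
\label{sec:Tree}

The goal of this section is Theorem~\ref{thm:Tree}, which converts the nesting of chambers into an action on a simplicial tree.

Choose finitely many pairs $(W,A)$, each consisting of a wall and one of its sides. Let $\cF$ be the family of all translates of the pairs $(W,A)$ and $(W,A^*)$, and let $\cV$ be the set of chambers that contain a wall of $\cF$. We assume that $\cV$ has at least two elements.

For distinct $u,v,w\in\cV$, we say that $v$ \emph{separates} $u$ from $w$ if there is a pair $(W,A)\in\cF$ with $W\in v$ such that $u$ lies in $A$ and $w$ lies in $A^*$. Failing to be separated by $v$ is an equivalence relation on $\cV\setminus\{v\}$. Its classes are the \emph{branches} at $v$.

\begin{lemma}
\label{lem:Pretree}
The separation relation has the following properties.
\begin{enumerate}
\item \label{item:Axiom} If $v$ separates $u$ from $w$, then $w$ does not separate $u$ from $v$.
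\item \label{item:Finite} Only finitely many chambers separate a given pair.
\item \label{item:TwoBranches} There are at least two branches at each $v\in\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (\ref{item:Axiom}) is immediate from Proposition~\ref{prop:Nesting}.

For (\ref{item:Finite}), choose $s$ so that $u$ and $w$ are both $s$--present at $x_0$. If $(W,A)\in\cF$ has $u$ lying in $A$ and $w$ lying in $A^*$, then $x_0\in N_r(W)$ by Proposition~\ref{prop:OneSide}. Also $W$ is contained in the core $Y_{s'}$ of its chamber. The constants $r$ and $s'$ can be chosen uniformly, because $\cF$ consists of finitely many orbits. Now apply Lemma~\ref{lem:LocalFiniteness} at the points of $B(x_0,r)$.

For (\ref{item:TwoBranches}), it suffices to show that whenever $(W,A)\in\cF$ and $W\in v$, some member of $\cV$ lies in $A$. Let $u$ and $w$ be distinct members of $\cV$, both $s$--present at $x_0$. Choose $g$ so that $gx_0$ is in $A$ and far from $W$. Then $gu$ and $gw$ are $s$--present at $gx_0$. One of them is different from $v$, and by Proposition~\ref{prop:OneSide} it cannot lie in $A^*$.
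\end{proof}

Two chambers of $\cV$ are \emph{adjacent} if no chamber separates them. A \emph{star} is a maximal set of pairwise adjacent chambers with at least two elements. Let $T$ be the bipartite graph whose vertices are the members of $\cV$ and the stars, with each star joined to each of its members. The next proof is the standard passage from a discrete pretree to a tree (compare \cite{SS03}).

\begin{theorem}
\label{thm:Tree}
The graph $T$ is an unbounded tree with no leaves, and the action of $G$ on $T$ is cocompact and minimal. For $v\in\cV$, the components of $T\setminus\{v\}$ correspond bijectively to the branches at $v$. In particular $G$ splits over the stabilizer of each edge of $T$.
\end{theorem}

\begin{proof}
Suppose $v$ separates $u$ from $w$, and $t$ separates $u$ from $v$. We claim that $t$ separates $u$ from $w$. By Lemma~\ref{lem:Pretree}(\ref{item:Axiom}), we have $t\ne w$. If the claim fails, then $t$ also separates $w$ from $v$. Applying Lemma~\ref{lem:Pretree}(\ref{item:Axiom}) twice more, we find that $u$, $t$, and $w$ lie in one branch at $v$, a contradiction. The claim shows that the pairs $\{u,v\}$ and $\{v,w\}$ have fewer separators than $\{u,w\}$. By induction, $u$ and $w$ are joined by a path in $T$ whose intermediate chambers all separate $u$ from $w$. Thus $T$ is connected, and two chambers in the same branch at $v$ are joined in $T\setminus\{v\}$.

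Conversely, the members of a star other than $v$ lie in a single branch at $v$. So the components of $T\setminus\{v\}$ correspond to the branches.

Suppose $u$ and $u'$ are adjacent to $v$ and lie in the same branch at $v$. A chamber separating $u$ from $u'$ would be different from $v$ and would separate $v$ from one of them. So $u$ and $u'$ are adjacent or equal. By maximality, distinct stars containing $v$ therefore lie in distinct components of $T\setminus\{v\}$. Hence $T$ has no cycles.

Stars have valence at least two by definition, and chambers have valence at least two by Lemma~\ref{lem:Pretree}(\ref{item:TwoBranches}). So $T$ has no leaves and is unbounded. Since $G$ is finitely generated and $\cV/G$ is finite, $\cV$ is contained in a cocompact invariant subtree, which must be all of $T$. Finally, a cocompact action on a tree without leaves is minimal.
\end{proof}

\section{Accessibility}
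\label{sec:Accessibility}

The tree of Section~\ref{sec:Tree} accommodates only finitely many orbits of chambers. In this section we show that this is no restriction.

\begin{proposition}
\label{prop:Accessible}
The chambers of $G$ lie in finitely many $G$--orbits.
\end{proposition}

\begin{proof}
It suffices to bound $|\cV/G|$ independently of $\cF$. Let $T$ be the tree of Theorem~\ref{thm:Tree}, and let $p$ and $E_e$ be as in Lemma~\ref{lem:Dual}. Each triangle of $X$ has zero or two edges in $E_e$. A \emph{track over $e$} is a class of the equivalence relation on $E_e$ generated by lying in a common triangle. Each track $Z$ is a $1$--cocycle, so $Z=\delta\one_D$ for a set $D$ that is unique up to complement. We call $Z$ \emph{thick} if $D$ is thick.

Tracks record the edges crossed by the components of the usual pattern dual to $p$. By Dunwoody's bound \cite[Thm.~2.2]{Dun85}, there is a constant $k$, depending only on $X/G$, such that the components of any pattern in the $2$--skeleton of $X/G$ fall into at most $k$ parallelism classes. Parallel components have lifts that cross the same edges. So the tracks, regarded as sets of edges of $X$, lie in at most $k$ orbits.

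\smallskip
\emph{There is a thick track over each edge $e$.} Suppose not. Then each track $Z$ over $e$ is the coboundary of a set $D_Z$ that does not contain arbitrarily large balls, and hence lies within a finite distance $r$ of $Z$. By Lemma~\ref{lem:Dual} we may take $r$ independent of $Z$. The sum $\sum_Z\one_{D_Z}$ is then locally finite, is supported within distance $r$ of $E_e$, and has coboundary $E_e$. So it is the indicator function of the preimage of a halftree bounded by $e$. But that preimage is thick, so it contains points arbitrarily far from $E_e$, a contradiction.

\smallskip
\emph{The edges of $T$ over which a given thick track $Z$ lies are incident to at most three chambers in total.} All of these edges lie on the segment $[p(x),p(y)]$, for any edge $xy\in Z$. Suppose they are incident to four chambers $u,v,v',w$, in this order along the segment. By Lemma~\ref{lem:Dual} there is an $s$ such that the endpoints of all edges of $Z$ lie in $Y_s(u)\cap Y_s(w)$. Since $v$ separates $u$ from $w$, Proposition~\ref{prop:OneSide} shows that this intersection lies in a finite neighborhood of some wall $W\in v$. For the same reason it lies in a finite neighborhood of some wall $W'\in v'$. By Corollary~\ref{cor:Minimal}, the thick set with coboundary $Z$ is a side of both $W$ and $W'$, and so these walls are parallel. This contradicts $v\ne v'$.

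\smallskip
Together the two claims give $|\cV/G|\le 3k$.
\end{proof}

\section{Edge groups}
\label{sec:EdgeGroups}

In this section we describe two situations in which $G$ splits over a subgroup that tracks a given wall $W$. Such a subgroup is coarsely equivalent to the coarse $\PD_n$ space parametrizing $W$. It is therefore finitely generated and quasi-isometric to that space.

A two-sided wall $W\in v$ is a \emph{boundary wall} if it has a side $A$ such that $A\cap\Stab(v)x_0$ is shallow. By Lemma~\ref{lem:LocalFiniteness}, it is equivalent to require that $A\cap Y_s(v)$ be shallow for every $s$.

\begin{proposition}[Boundary walls]
\label{prop:Boundary}
If $W$ is a boundary wall, then $G$ splits over a subgroup whose orbits are at finite Hausdorff distance from $W$.
\end{proposition}

\begin{proof}
Let $v$ and $A$ be as above, and let $\cF$ consist of the translates of $(W,A)$ and $(W,A^*)$. Since $A$ is deep, $\Stab(v)\ne G$. So Theorem~\ref{thm:Tree} gives a tree $T$ with $\cV=Gv$.

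We claim that the chambers of $\cV$ lying in $A$ form a single branch at $v$. Let $g\in\Stab(v)$. The wall $gW$ lies in a core of $v$, so $A\cap N_R(gW)$ is shallow for each $R$. It follows that $A\cap gA$ and $A\cap gA^*$ are cuts along $W$. Since $W$ is two-sided, one of them is shallow, say the second. Then points of $A$ far from $W$ belong to $gA$ and are far from $gW$. Thus every chamber lying in $A$ lies in $gA$, and the claim follows.

Let $e$ be the edge of $T$ leading from $v$ into this branch. Choose an equivariant map $p\colon V\to Gv$. There is an $s$ such that $p(x)$ is $s$--present at $x$ for all $x\in V$. Suppose $x$ is far from $W$. If $x\in A$, then $p(x)\ne v$, and $p(x)$ lies in $A$ by Proposition~\ref{prop:OneSide}. If $x\in A^*$, then $p(x)$ does not lie in $A$, by the same proposition. So the preimage of the branch differs from $A$ by a shallow set. By Corollary~\ref{cor:Minimal}, its frontier is at finite Hausdorff distance from $W$. By Lemma~\ref{lem:Dual}, the group $\Stab(e)$ has finitely many orbits in this frontier.
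\end{proof}

The corresponding statement for branched walls is due to Margolis \cite{Mar18}. We include a short deduction from the theorem below, which refines results of Dunwoody--Roller \cite{DR93} and Niblo \cite{Nib02}. For a subgroup $K\le G$, a subset of $G$ is \emph{$K$--finite} if it lies in finitely many cosets $Kg$. A set $E=KE\subseteq G$ is \emph{nontrivial $K$--almost invariant} if its frontier in a Cayley graph is $K$--finite but neither $E$ nor its complement is $K$--finite. A translate $gE$ \emph{crosses} $E$ if none of the four sets into which they divide $G$ is $K$--finite.

\begin{theorem}[{\cite[\S4]{NSSS05}}]
\label{thm:NSSS}
Let $K\le G$ be finitely generated groups, and let $E$ be a nontrivial $K$--almost invariant subset of $G$. If every $g$ such that $gE$ crosses $E$ commensurates $K$, then $G$ splits over a subgroup commensurable with $K$.
\end{theorem}

\begin{proposition}[Branched walls]
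\label{prop:Branched}
If $W$ is a branched wall, then $G$ splits over a subgroup whose orbits are at finite Hausdorff distance from $W$. The stabilizer of the chamber of $W$ is the commensurator of this subgroup.
\end{proposition}

\begin{proof}
Let $A_1,A_2,A_3$ be a tripod of $W$, and let $K=\Stab(\eta_{A_1})\cap\Stab(\eta_{A_2})$. For large $s$, the set of points at which both classes are $s$--based contains $W$, and by Lemma~\ref{lem:Tripod} it lies in a finite neighborhood of $W$. As in the proof of Lemma~\ref{lem:LocalFiniteness}, the group $K$ has finitely many orbits in this set. So $Kx_0$ is at finite Hausdorff distance from $W$, and $K$ is finitely generated. Moreover $gW$ is parallel to $W$ exactly when $g$ commensurates $K$.

By Proposition~\ref{prop:Essential} and additivity, a side with class $\eta_{A_1}$ differs from $A_1$ or $A_1^*$ by a shallow set. After passing to a subgroup of index at most two, we may thus assume that $K$ preserves $A_1$ up to shallow sets. Choose $r$ with $\Fr(A_1)\subseteq N_r(Kx_0)$. The components of the graph spanned by $V\setminus N_r(Kx_0)$ lie in finitely many $K$--orbits, so the union of the shallow components is shallow. Let $A$ be the union of the deep components contained in $A_1$. Then $A$ is a $K$--invariant side of $W$, and $E=\{\,g\mid gx_0\in A\,\}$ is nontrivial $K$--almost invariant.

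If $g$ does not commensurate $K$, then $W$ and $gW$ belong to different chambers. By Proposition~\ref{prop:Nesting}, the set $gE$ does not cross $E$. Theorem~\ref{thm:NSSS} completes the proof.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:Proofs}

It remains to understand a two-sided chamber whose stabilizer has finite index. The following is a version of a theorem of Farrell \cite{Far75}, with no assumption on cohomological dimension.

\begin{proposition}[Invariant class $\Longrightarrow$ duality]
\label{prop:Duality}
Suppose the stabilizer of a nonzero class $\eta\in H^{n+1}(G;\F G)$ has finite index in $G$. Then $H^{n+1}(G;\F G)\cong\F$, and $H^j(G;\F G)=0$ for $j>n+1$.
\end{proposition}

\begin{proof}
There is an $s$ such that $\eta$ is $s$--based at every $x\in V$. Let $\Phi(x)$ be a representative supported in $B(x,s)$. Using Lemma~\ref{lem:Filling} and acyclicity at infinity, we extend $\Phi$ to maps $C_j(X)\to C_c^{n+1-j}(X)$ of bounded displacement with $\delta\Phi=\Phi\partial$. Here $\Phi=0$ for $j>n+1$, which is consistent because there is no nonzero finite $0$--cocycle.

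Choose a linear functional $z$ on $C^{n+1}_c(X)$ that vanishes on $\delta C^n_c(X)$ and takes the value $1$ on representatives of $\eta$. Define $\Psi\colon C_c^{n+1-j}(X)\to C_j(X)$ by the formula $b\bigl(\Psi(a)\bigr)=z(a\cp b)$ for all $j$--cochains $b$. Then $\Psi$ has bounded displacement and $\partial\Psi=\Psi\delta$.

The chain map $\Psi\Phi$ preserves the augmentation. By Lemma~\ref{lem:Filling} it is homotopic to the identity in degrees at most $N$, by a homotopy of bounded displacement. Transposing, we see that for $j\le N$ the identity map of $H^j_c(X)$ factors through $H_{n+1-j}(X)$. The latter group is $\F$ when $j=n+1$ and is zero when $j>n+1$. Since $N$ can be taken arbitrarily large, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $W$ be a wall, and let $v$ be its chamber. If $W$ is branched, then $G$ splits by Proposition~\ref{prop:Branched}. Suppose $W$ is two-sided. If $\Stab(v)=G$, then conclusion (\ref{item:PD}) holds by Propositions \ref{prop:Essential} and~\ref{prop:Duality}. Otherwise the orbit $Gv$ has at least two elements, and $G$ splits by Theorem~\ref{thm:Tree}.
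\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:QI}]
If $G$ splits over a coarse $\PD_n$ group $C$, then $Cx_0$ is a wall by Lemma~\ref{lem:Dual}. A quasi-isometry $G\to G'$ carries it to a wall of $G'$. By \eqref{eq:QI}, the group $G'$ is $(n-1)$--acyclic at infinity and does not satisfy (\ref{item:PD}). Now apply Theorem~\ref{thm:Main} to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Canonical}]
Let $\bbs(G)$ consist of the stabilizers of a set of representatives for the orbits of chambers. It is finite by Proposition~\ref{prop:Accessible}.

Each wall lies in a core of its chamber, so the first part of (\ref{item:Enclose}) follows from Lemma~\ref{lem:LocalFiniteness}. If $G$ splits over a coarse $\PD_n$ group $C$, then $C$ stabilizes the wall $Cx_0$ and hence its chamber. If there are at least two chambers, then we obtain (\ref{item:Tree}) from Theorem~\ref{thm:Tree} by letting $\cF$ include a wall from each orbit of chambers. Assertion (\ref{item:Types}) follows from the definition of a two-sided chamber and Proposition~\ref{prop:Branched}.

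Let $f\colon V\to V'$ be a quasi-isometry with quasi-inverse $\bar f$. If $A$ is a side of a wall $W$, then $A'=\bar f^{-1}(A)$ is a side of the wall $f(W)$. The characterization in Lemma~\ref{lem:MV} gives $f_*\eta_A=\eta_{A'}$. Therefore $f$ induces a type preserving bijection $v\mapsto f(v)$ between the sets of chambers. Moreover, for each $s$ there is an $s'$ such that
\begin{equation}
\label{eq:Cores}
f\bigl(Y_s(v)\bigr)\subseteq Y_{s'}\bigl(f(v)\bigr)\qquad\text{for all chambers $v$.}
\end{equation}
The same holds for $\bar f$. Fix a large $s$. Since there are finitely many orbits of chambers, Lemma~\ref{lem:LocalFiniteness} shows that the cores $Y_s(v)$ are at uniformly bounded Hausdorff distance from the corresponding cosets of members of $\bbs(G)$, and similarly in $G'$. This proves (\ref{item:Pairs}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Amalgam}]
The group $G$ has type $F_\infty$. By \eqref{eq:Cores}, a quasi-isometry carries boundary walls to boundary walls, and it carries branched walls to branched walls. In view of Propositions \ref{prop:Boundary} and~\ref{prop:Branched}, it suffices to show that if the wall $W=Cx_0$ is two-sided, then it is a boundary wall.

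Let $\eta$ be the class of $W$. In the Bass--Serre tree, let $e$ be the edge stabilized by $C$ and let $t$ be its endpoint stabilized by $G_1$. Choose an equivariant map $p$ to this tree with $p(x_0)=t$. Let $A$ be the preimage of the halftree bounded by $e$ that contains $t$.

Suppose $g\in\Stab(\eta)$ and the edge $ge\ne e$ lies in this halftree. Let $B\subseteq A$ be the preimage of the halftree bounded by $ge$ that does not contain $t$. Then $B$ is a side of $gW$ with class $g\eta=\eta$. The set $Y=G_1x_0$ contains $W$ and is disjoint from both $A^*$ and $B$. By Lemma~\ref{lem:MV}(\ref{item:Push}), the class $\eta$ thus has representatives $\alpha$ and $\alpha'$ supported in $B$ and in $A^*$, as far from $Y$ as we wish. Write $\alpha+\alpha'=\delta c$ with $c$ finite, so that $\eta=[\delta\one_A\cp c]$ as in \eqref{eq:MV}.

Now apply Lemma~\ref{lem:Retraction} to $Y$, using a highly connected complex on which $G_1$ acts freely and cocompactly. Since $H^n(G_1;\F G_1)=0$, the cochain $c$ agrees with the coboundary of a finite cochain on a neighborhood of $Y$ that contains all simplices meeting $\Fr(A)$. Hence $\eta=0$, contradicting Proposition~\ref{prop:Essential}.

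It follows that each $g\in\Stab(\eta)$ either belongs to $C$ or moves $t$ into the other halftree. Therefore $\Stab(\eta)x_0\subseteq W\cup A^*$, and $W$ is a boundary wall.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hyperbolic}]
By Bestvina--Mess \cite{BM91}, the group $H^{i+1}(G;\F G)$ is the reduced \v{C}ech cohomology of $\partial G$ in degree $i$. So $G$ is $(n-1)$--acyclic at infinity, and by Theorem~\ref{thm:Main} we only need to find a wall. Let $\Lambda$ be the given sphere, and write $\partial G\setminus\Lambda=U\sqcup U'$ with $U$ and $U'$ open and nonempty. By \cite[\S\S7--8]{BS00}, the parametrization of $\Lambda$ extends to a quasi-isometric embedding of $\mathbb{H}^n$. Its image $W$ in the Cayley graph is a quasiconvex coarse hypersurface with limit set $\Lambda$.

For each $x\in G$, let $\pi(x)$ be a closest point of $W$. Choose a geodesic ray from $\pi(x)$ passing uniformly close to $x$ (see \cite[\S3]{BM91}), and let $\xi(x)$ be its endpoint. Suppose $x$ is far from $W$ and $y$ is adjacent to $x$. In the visual metric based at $\pi(x)$, the point $\xi(x)$ is a definite distance from $\Lambda$, while the distance from $\xi(x)$ to $\xi(y)$ tends to zero as $d(x,W)\to\infty$.

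The boundary is connected, and hence locally connected \cite{BM91,Swa96}. It is uniformly locally connected for all of these visual metrics at once, since they are translates of a single metric. So $\xi(x)$ and $\xi(y)$ lie in the same component of $\partial G\setminus\Lambda$ when $d(x,W)$ is large. Thus $A=\{\,x\mid \xi(x)\in U\,\}$ is a cut along $W$. If $x_i$ converges to a point of $\partial G\setminus\Lambda$, then $d(x_i,W)\to\infty$ and $\xi(x_i)$ converges to the same point. Hence both $A$ and $A^*$ are deep, and $W$ is a wall.
\end{proof}

\end{document}
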